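# A mean-value proof of the Lorent–Peng theorem on null Lagrangian measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorent and Peng characterized the linear spaces of matrices on which every probability measure commuting with the minors is a Dirac mass. We give a half-page proof based on the mean value property of harmonic functions. It also gives a stronger result: their condition, which involves all minors and all algebraic cones in the space, holds exactly when one linear combination of the 2×2 minors is positive definite on the space. We then give short proofs of the other main results of their paper.

## 1. The theorem

A *minor* of a real $m\times n$ matrix means a minor of any order $k\ge1$, so entries count as minors. For $K\subset\mathbb R^{m\times n}$, let $\mathcal M^{pc}(K)$ be the set of probability measures $\mu$ supported in $K$ for which every minor $M$ is integrable and

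$$\int M\,d\mu=M(\bar X),\qquad\text{where }\bar X=\int X\,d\mu(X).$$

These are the *null Lagrangian measures* on $K$. An *algebraic cone* is a common zero set of real polynomials that is invariant under multiplication by positive scalars. It is *non-trivial* if it contains a nonzero point.

**Theorem 1.** *For a linear subspace $K\subset\mathbb R^{m\times n}$, the following are equivalent.*

**(a)** *$\mathcal M^{pc}(K)$ consists of Dirac masses.*

**(b)** *For every non-trivial algebraic cone $V\subset K$, some linear combination of minors is nonnegative on $V$ and not identically zero on $V$.*

**(c)** *Some linear combination of the $2\times2$ minors is strictly positive on $K\setminus\{0\}$.*

### Previous work

The equivalence (a)⇔(b) is the main theorem of Lorent and Peng [LP, Theorem 2], and it answered a question of Šverák. Theirs is the only proof I know of. It occupies Sections 4, 5 and 10.1 of [LP] and has four parts.

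1. The problem is transferred to a family of homogeneous polynomials on $\mathbb R^d$.
2. Expansions of all minors of a sum of matrices reduce it to measures with barycenter zero.
3. For (b)⇒(a), top-degree parts of nonnegative polynomials are extracted repeatedly. This confines the support to a descending chain of algebraic cones, which terminates by Hilbert's basis theorem.
4. For (a)⇒(b), a basis is chosen for the minors restricted to a cone, and a separation theorem is applied to the convex hull of their values, which need not be closed.

The implication (c)⇒(a) is a classical argument in compensated compactness; see [T, Š].

### What is new

The key observation is that, if (c) fails, there is a nonzero linear map $T:\mathbb R^r\to K$ such that $M\circ T$ is harmonic for *every* minor $M$. The mean value property then refutes (a) and (b) together.

The resulting proof has no iteration, no analysis of leading terms and no algebraic geometry. The only cone it examines is a linear subspace. Its ingredients are the nearest point of a compact convex set, the Laplace expansion of a determinant, and the mean value property.

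To my knowledge, the implication (a)⇒(c) for general $m,n$ is also new. It shows that minors of order three and higher play no role in the question. It also replaces the infinitely many conditions in (b) by one strict linear matrix inequality.

Section 2 is the entire proof. Section 3 shows that it covers the abstract version of the theorem in [LP]. Section 4 treats the other main results of [LP] and is not needed for Theorem 1.

## 2. Proof of Theorem 1

We may assume $K\ne\{0\}$. Let $\Phi(X)$ be the vector of $2\times2$ minors of $X$, with $\Phi=0$ if there are none.

**If (c) holds, then (a) and (b) hold.** Let $q=\beta\cdot\Phi$ be positive on $K\setminus\{0\}$. Then $q$ serves in (b) for every $V$. If $\mu\in\mathcal M^{pc}(K)$, then, since $q$ is a quadratic form,

$$\int q(X-\bar X)\,d\mu=\int q\,d\mu-q(\bar X)=0.$$

As $X-\bar X\in K$, this forces $X=\bar X$ for $\mu$-almost every $X$.

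**If (c) fails, then (a) and (b) fail.**

*Step 1: matrices whose $2\times2$ minors cancel.* Let $\beta$ be the point nearest to the origin in the compact convex set $\operatorname{conv}\{\Phi(X):X\in K,\ |X|=1\}$. Then $\beta\cdot\Phi(X)\ge|\beta|^2$ for every unit $X\in K$. Since (c) fails, $\beta=0$. Thus $\sum_{s=1}^r\lambda_s\Phi(X_s)=0$ for some $r\ge1$, some $\lambda_s>0$ and some unit $X_s\in K$. The nonzero matrices $A_s=\sqrt{\lambda_s}\,X_s\in K$ satisfy

$$\Phi(A_1)+\dots+\Phi(A_r)=0.\tag{1}$$

*Step 2: all minors become harmonic.* For every minor $M$,

$$\frac{d^2}{dh^2}\Big|_{h=0}M(X+hA)=c_M(X)\cdot\Phi(A)\tag{2}$$

with a vector $c_M(X)$ independent of $A$. Indeed, the coefficient of $h^2$ is a sum of determinants with two rows taken from $A$ and the others from $X$. Laplace expansion along those two rows gives (2). For minors of order one, $c_M=0$.

Define $T:\mathbb R^r\to K$ by $Tt=\sum_s t_sA_s$. By (2) and (1),

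$$\Delta(M\circ T)(t)=c_M(Tt)\cdot\sum_{s=1}^r\Phi(A_s)=0.$$

*Step 3: take the mean.* Let $B$ be the unit ball of $\mathbb R^r$. For every linear combination $g$ of minors, the mean value property gives

$$\frac1{|B|}\int_B g(Tt)\,dt=g(0)=0.\tag{3}$$

Hence the image under $T$ of the uniform probability measure on $B$ has barycenter $0$ and belongs to $\mathcal M^{pc}(K)$. It is not a Dirac mass, because $T\ne0$. So (a) fails.

The subspace $V=T(\mathbb R^r)$ is a non-trivial algebraic cone in $K$. If $g\ge0$ on $V$, then by (3) the polynomial $g\circ T$ vanishes on $B$, and hence everywhere. So (b) fails. ∎

**Remarks.** The measure constructed has compact support, and the first half of the proof uses only integrability of the minors. The theorem therefore holds whether or not compact support is required in the definition of $\mathcal M^{pc}$.

Identity (2) is a form of the familiar fact that derivatives of null Lagrangians are null Lagrangians; see, for example, [GR].

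Relation (1) underlies the $3\times3$ example of Bhattacharya, Firoozye, James and Kohn [BFJK, Proposition 4.2]. There one can put equal masses at the points $\pm A_s$, because minors of odd order cancel by symmetry. Minors of order four need not cancel for that measure. Averaging over a ball handles all orders at once.

## 3. The abstract version

Lorent and Peng deduce their theorem from a statement about polynomials [LP, Theorem 8]. Let $\mathcal F$ be a finite family of homogeneous polynomials of positive degree on $\mathbb R^d$. (Positivity of the degrees is implicit in [LP], where $f(0)=0$ is used.) Assume that $\mathcal F$ contains the coordinate functions, and that every translate of a member of $\mathcal F$ lies in $\operatorname{span}(\mathcal F\cup\{1\})$.

**Theorem 2.** *Theorem 1 holds with $K$ replaced by $\mathbb R^d$, the minors replaced by $\mathcal F$, and the $2\times2$ minors replaced by the members of $\mathcal F$ of degree two.*

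*Proof.* Let $\Phi$ list the members of degree two. For $f\in\mathcal F$, the assumption on translates gives

$$f(X+hA)=c_0(X)+\sum_{g\in\mathcal F}c_g(X)\,h^{\deg g}g(A).$$

Differentiating twice at $h=0$ gives (2). The rest of Section 2 applies word for word. ∎

## 4. The other main results of Lorent and Peng

### 4.1. Subspaces of dimension at most three

**Theorem 3** ([LP, Theorem 3]). *If $\dim K\le3$, then $\mathcal M^{pc}(K)$ consists of Dirac masses if and only if $K$ contains no matrix of rank one.*

The proof in [LP, Section 6] is a case analysis. In the arXiv version, its last case uses the lemma of Section 10.2, which asserts that every three-dimensional space of symmetric $3\times3$ matrices contains a matrix of rank one. The symmetric matrices with zero diagonal are a counterexample to that lemma, so the proof below also closes a gap. It adapts the arguments of Cartan and Moore on flat bilinear forms; see [M1] and [M2, Lemma 2.2].

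*Proof.* If $A\in K$ has rank one, then $\Phi(A)=0$, so (c) fails.

Conversely, suppose that (c) fails, and take $A_1,\dots,A_r$ satisfying (1). The left side of (1) depends only on $\sum_sA_s\otimes A_s$, a nonzero positive semidefinite operator on $K$. Diagonalizing this operator, we may take the $A_s$ linearly independent, so $1\le r\le3$. We find a matrix of rank one in their span.

For $x\in\mathbb R^m$, define $B_x:\mathbb R^n\to\mathbb R^r$ by $B_xy=(x^{\mathsf T}A_sy)_{s=1}^r$. Then

$$B_xy\cdot B_{x'}y'=B_xy'\cdot B_{x'}y.\tag{4}$$

For coordinate vectors this follows from (1), and it extends to all vectors by multilinearity.

We may change bases in $\mathbb R^m$ and $\mathbb R^n$, delete rows or columns that vanish in every $A_s$, and transpose all the $A_s$. These operations preserve (4) and the rank of each linear combination of the $A_s$. We may therefore assume that $m\le n$ and $\bigcap_s\ker A_s=\{0\}$.

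Choose $x_0$ so that $B_{x_0}$ has maximal rank $\rho$. We claim that $B_{x_0}$ is injective. Let $B_{x_0}y_1,\dots,B_{x_0}y_\rho$ be a basis of its image, and suppose $B_{x_0}y=0$. For any $x$, the vector $w=B_xy$ is orthogonal to that image by (4). If $w\ne0$, then for small $h\neq0$ the vectors

$$B_{x_0+hx}\,y_1,\ \dots,\ B_{x_0+hx}\,y_\rho,\qquad B_{x_0+hx}(y/h)=w$$

are independent, contradicting maximality. So $B_xy=0$ for all $x$, which gives $y=0$. This proves the claim, and hence $m\le n\le r\le3$.

If $n<r$, then $m\le2$, and some nonzero combination of the $A_s$ has first row zero. That combination has rank one.

If $n=r$, change basis in $\mathbb R^n$ so that $B_{x_0}=I$. Identity (4) says that $B_x^{\mathsf T}B_{x'}=B_{x'}^{\mathsf T}B_x$. Taking $x'=x_0$ shows that every $B_x$ is symmetric, and then the identity says that they commute. So they have a common eigenvector $z\ne0$, with $B_xz=\ell(x)z$ and $\ell$ linear. Therefore

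$$x^{\mathsf T}\Big(\sum_sz_sA_s\Big)y=z\cdot B_xy=\ell(x)\,(z\cdot y),$$

and the nonzero matrix $\sum_sz_sA_s$ has rank one. ∎

### 4.2. Generic subspaces

In [LP], a property of $k$-dimensional subspaces is called *generic* if the exceptions are covered by finitely many Lipschitz images of manifolds of dimension less than that of the Grassmannian.

**Theorem 4.** *If $1\le k\le\lfloor m/2\rfloor\lfloor n/2\rfloor$, then a generic $k$-dimensional subspace of $\mathbb R^{m\times n}$ satisfies* (a).

This contains [LP, Theorem 4], where $k\le\frac12\min(m,n)$. I include it for completeness. The strategy is that of [LP], and a comparable range for the spanning condition below appears in [JLV].

*Proof.* Call a subspace *good* if the restrictions of the $2\times2$ minors span all quadratic forms on it. A good subspace satisfies (c), and its subspaces are good.

Consider the block matrices $\operatorname{diag}(Y,Y)$, padded with zeros, where $Y$ has size $\lfloor m/2\rfloor\times\lfloor n/2\rfloor$. They form a good subspace, because every product of two entries of $Y$ is a $2\times2$ minor. So good subspaces of dimension $k$ exist.

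Goodness is a maximal-rank condition on a matrix whose entries are polynomials in a basis of the subspace. Since it holds for one basis, it holds for a dense set of bases. In each of the finitely many standard charts of the Grassmannian, the subspaces that are not good therefore form a proper real algebraic subset. Such a set is a finite union of submanifolds of positive codimension [W], and the chart parametrizations are Lipschitz. ∎

### 4.3. The question of Kirchheim, Müller and Šverák

Let $a:\mathbb R\to\mathbb R$ be continuous, let $F'=a$, and put

$$P(u,v)=\begin{pmatrix}u&v\\ a(v)&u\\ u\,a(v)&\frac12u^2+F(v)\end{pmatrix},\qquad \mathcal K_1=P(\mathbb R^2).$$

Kirchheim, Müller and Šverák [KMS] asked when small pieces of $\mathcal K_1$ support only trivial null Lagrangian measures.

**Theorem 5.** *Let $\alpha=(\alpha_1,\alpha_2)\in\mathbb R^2$ and $U_\delta=\mathcal K_1\cap B_\delta(P(\alpha))$.*

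1. *If $a$ is strictly increasing near $\alpha_2$, then for every $\delta>0$ the set $\mathcal M^{pc}(U_\delta)$ contains a measure supported on exactly four points.*
2. *If $a$ is strictly decreasing near $\alpha_2$, then $\mathcal M^{pc}(U_\delta)$ consists of Dirac masses for all $0<\delta\le\delta_0(a,\alpha_2)$.*

This contains [LP, Theorem 5], which assumes $a\in C^2$ and either $a'(\alpha_2)>0$ or $a'(\alpha_2)<0$. There a five-point measure is obtained from a normalization of $\mathcal K_1$, the Farkas–Minkowski lemma and an iteration. Here the measure is explicit.

*Proof.* Regard $(u,v)$ as a bounded random vector. Write $a=a(v)$ and $\eta=\frac12u^2+F(v)$. The law of $P(u,v)$ commutes with the three $2\times2$ minors exactly when

$$\operatorname{Var}u=\operatorname{Cov}(v,a),\qquad \operatorname{Cov}(u,\eta)=\operatorname{Cov}(v,ua),\qquad \operatorname{Cov}(a,\eta)=\operatorname{Cov}(u,ua).\tag{5}$$

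*Part 1.* Take $v_-<v_+$ close to $\alpha_2$, and set

$$c=\frac{F(v_+)-F(v_-)}{v_+-v_-}\in\big(a(v_-),a(v_+)\big).$$

Let $v$ take the values $v_-,v_+$ with the positive probabilities $p,1-p$ for which $\mathbb E\,a=c$. Define $\sigma>0$ by

$$\sigma^2=\operatorname{Cov}(v,a)=p(1-p)(v_+-v_-)\big(a(v_+)-a(v_-)\big).$$

Let $u$ be independent of $v$ and take the values $\alpha_1\pm\sigma$ with equal probability.

On the four resulting points, $\eta=\alpha_1u+cv+\text{const}$. By independence, both sides of the first equation in (5) equal $\sigma^2$, both sides of the second equal $\alpha_1\sigma^2$, and both sides of the third equal $c\sigma^2$. The four matrices are distinct, and they tend to $P(\alpha)$ as $v_\pm\to\alpha_2$.

*Part 2.* This is the argument of [Š]. Choose $\delta_0$ so that $a$ is strictly decreasing on $[\alpha_2-\delta_0,\alpha_2+\delta_0]$. If the law of $P(u,v)$ lies in $\mathcal M^{pc}(U_\delta)$ with $\delta\le\delta_0$, then $v$ takes values in this interval. For an independent copy $v'$ of $v$, the first equation in (5) gives

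$$0\le2\operatorname{Var}u=\mathbb E\big[(v-v')(a(v)-a(v'))\big]\le0.$$

So $u$ is almost surely constant and $v=v'$ almost surely. Hence $v$ is almost surely constant too. ∎
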